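\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\mX}{\mathbb{X}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\NO}{\Delta_{\textup{co-rect}}}
\newcommand{\Gco}{G^{\textup{co-rect}}_n}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\LGr}{LGr}

\title[Cluster Duality for Lagrangian Grassmannians]{A Short Proof of Cluster Duality for the Co-rectangles Seed of the Lagrangian Grassmannian}
\author{Claude}
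\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In \cite{wang} Wang shows that the Newton--Okounkov body of the Lagrangian Grassmannian for the co-rectangles seed is unimodularly equivalent to the polytope of the Pech--Rietsch superpotential. We give a short, elementary proof which determines the valuations of sections in every degree. The superpotential inequalities are read off from a single coefficient after adding a rank one matrix to a generic symmetric matrix. No volume or degree formula is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Rietsch and Williams \cite{RW} showed that the Newton--Okounkov bodies attached to cluster seeds of a Grassmannian are cut out by tropicalizing the superpotential of its mirror. Wang \cite{wang} proved a type $C$ counterpart for one seed, the \emph{co-rectangles seed}: its Newton--Okounkov body $\NO$ is unimodularly equivalent to the polytope $\Gamma$ of the superpotential of Pech and Rietsch \cite{PR}, and is the convex hull of the valuations of the Pl\"ucker coordinates.

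Throughout, $[n]=\{1,\dots,n\}$ and $N=\binom{n+1}{2}$. We write $\mX=\LGr(n,2n)$ for the $N$-dimensional variety of Lagrangian subspaces of $\mC^{2n}$, the form being $\omega(e_i,e_j)=(-1)^j\delta_{i,2n+1-j}$. Its Pl\"ucker coordinates $p_J$ are indexed by $n$-subsets $J\subset[2n]$, and $D$ is the divisor $\{p_{[n]}=0\}$.

The proof in \cite{wang} computes Pl\"ucker valuations by the $\mathrm{maxdiag}$ formula of \cite{RW}, proves that a matrix of valuations is unimodular by an induction on its blocks, and shows that $\mathrm{maxdiag}$ is additive over hook decompositions. This places a copy of $\Gamma$ inside $\NO$. Equality then comes from three further results: Stanley's formula for the volume of a chain polytope, the tableau formula for the degree of $\mX$, and the volume theorem for Newton--Okounkov bodies.

In this article we replace these steps by two observations about the symmetric matrix $Z$ of coordinates on $\mX\setminus D$. First, one identity between path weights, equation \eqref{box}, gives unimodularity and shows that the valuation selects the diagonal term of each minor of $Z$. Second, for a vector $u$, each minor of $Z+uu^T$ has degree at most two in $u$. This forces the valuation of every section to satisfy the superpotential inequalities. Outside results enter only in setting up the valuation and the spaces of sections.

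Several ingredients have precedents. Our linear map is Wang's, as is the observation that $\Gamma$ is a chain polytope in the sense of Stanley \cite{stanley}. The minimal paths and the role of antichains appear in type $A$ in work of Fang and Fourier \cite{FF}. The polytope $\Gamma$ is also the polytope of Feigin, Fourier and Littelmann \cite{FFL} for the last fundamental weight of $\mathfrak{sp}_{2n}$, which is a Newton--Okounkov body for other valuations by \cite{FFL2,kir}. Proposition \ref{upper} may be viewed as a dual form, for this weight, of the straightening argument in \cite[\S2]{FFL}, with one substitution in place of the sequences of raising operators used there. Diagonal term orders for symmetric matrices were studied by Conca \cite{conca}, and our argument is close in spirit to the treatment of determinantal ideals by Sturmfels and Sullivant \cite{SS}.

Section 2 recalls the seed, and section 3 recalls the two polytopes and states the theorem. Section 4 contains the proof, and section 5 comments on its scope.

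\section{The co-rectangles Seed}

\subsection{The plabic graph}
We describe the graph by means of a grid in a disk. Draw $n$ vertical lines, numbered from left to right, and $n$ horizontal lines, numbered from top to bottom. Let $(a,b)$ be the vertex where vertical line $a$ meets horizontal line $b$. Vertical line $a$ is directed upward, from the boundary vertex $n+1-a$ to $(a,1)$. Horizontal line $b$ is directed to the right, from $(1,b)$ to the boundary vertex $n+b$. There is one face $F_{ab}$ with upper left corner $(a,b)$ for each $a,b\in[n]$, and one further face $F_0$ above and to the left of the grid. See Figure \ref{grid}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.15]
  \foreach \a in {1,2,3}{
    \draw (\a,-4)--(\a,-1);
    \draw[->] (\a,-4)--(\a,-3.5);
    \draw[->] (1,-\a)--(4,-\a);
    \foreach \b in {1,2,3}{\node at (\a+0.5,-\b-0.5) {$F_{\a\b}$};}
  }
  \node at (0.5,-0.7) {$F_0$};
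  \node[below] at (1,-4) {$3$};
  \node[below] at (2,-4) {$2$};
  \node[below] at (3,-4) {$1$};
  \node[right] at (4,-1) {$4$};
  \node[right] at (4,-2) {$5$};
  \node[right] at (4,-3) {$6$};
  \draw[->,line width=.6mm] (2,-4)--(2,-2)--(4,-2);
\end{tikzpicture}
\caption{The grid for $n=3$, with the path that turns only at $(2,2)$.}
\label{grid}
\end{figure}

The co-rectangles plabic graph $\Gco$ of \cite[\S2]{wang}, with its perfect orientation with source set $[n]$, is obtained from the grid as follows. Split each $(a,b)$ with $a,b\ge2$ into an edge $\bullet\to\circ$, the incoming edges going to $\bullet$ and the outgoing edges leaving $\circ$. Contract $(1,2),\dots,(1,n)$ to one hollow vertex, contract $(2,1),\dots,(n,1)$ to one filled vertex, and suppress the bivalent vertex $(1,1)$. These operations preserve the faces and the directed paths between boundary vertices, so paths can be read from the grid. In \cite{wang}, $F_0$ is labelled by the $n\times n$ square, and $F_{ab}$ by the complement in it of a rectangle with $a$ rows and $b$ columns.

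\subsection{The network parametrization}
Give $F_0$ the weight $x_0$ and $F_{ab}$ the weight $x_{ab}$, where $x_{ab}=x_{ba}$. The \emph{weight} of a directed path between boundary vertices is the product of the weights of the faces on its left. The face $F_{nn}$ is on the right of every path, so only the $N$ variables
\[x_0,\qquad x_{ab}\quad(a\le b,\ (a,b)\ne(n,n))\]
occur. We call these the \emph{network coordinates}. The \emph{flow polynomial} $P_J$ is the sum, over all families of vertex-disjoint paths in $\Gco$ from $[n]\setminus J$ to $J\setminus[n]$, of the product of their weights. In particular $P_{[n]}=1$.

By the work of Postnikov \cite{post} and Karpman \cite[Theorem 5.15]{karpman}, the $P_J$ are the Pl\"ucker coordinates of an embedding $(\mC^*)^N\hookrightarrow\mX$ with dense image. This is the chart of the co-rectangles seed. We normalize $p_{[n]}=1$ and identify $p_J$ with $P_J$.

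We will also use the standard coordinates on $\mX\setminus D$. An $n$-dimensional subspace with $p_{[n]}\neq0$ has a unique basis of the form
\[v_a=(-1)^{a-1}e_{n+1-a}+\sum_{b=1}^n z_{ab}\,e_{n+b},\qquad a\in[n].\]
Since $\omega(v_a,v_b)=(-1)^n(z_{ab}-z_{ba})$, it is Lagrangian exactly when $Z=(z_{ab})$ is symmetric. Up to sign, the Pl\"ucker coordinates are the minors of $Z$ of all sizes, including the empty minor $1$. The signs in $v_a$ are chosen so that $z_{ab}=p_J$ for $J=([n]\setminus\{n+1-a\})\cup\{n+b\}$. Hence
\begin{equation}\label{paths}
z_{ab}=\text{the sum of the weights of the paths from $n+1-a$ to $n+b$.}
\end{equation}
These are the only flow polynomials we need.

\section{Polytopes}

\subsection{The Newton--Okounkov body $\NO$}
Let $L_r=H^0(\mX,\cO(rD))$. By the Borel--Weil theorem this is an irreducible representation of the symplectic group, so it equals its nonzero subrepresentation spanned by the degree $r$ monomials in the Pl\"ucker coordinates. Thus
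\begin{equation}\label{sections}
L_r=\text{the span of all products of $r$ minors of $Z$.}
\end{equation}

\begin{defn}
Choose any total order on the network coordinates, and order $\mZ^N$ lexicographically. For a nonzero Laurent polynomial $f$ in these coordinates, let $\val(f)\in\mZ^N$ be the least exponent vector occurring in $f$. Set
\[\NO=\overline{\conv\Bigl(\bigcup_{r\ge1}\tfrac1r\val(L_r\setminus\{0\})\Bigr)}.\]
\end{defn}

We have $\val(fg)=\val(f)+\val(g)$. If one summand of a sum has strictly smaller valuation than all the others, then this is the valuation of the sum.

\subsection{The superpotential polytope $\Gamma$}
On a torus in the mirror orthogonal Grassmannian, with coordinates $w_{ij}$ for $1\le i\le j\le n$, the superpotential of \cite[Prop.~A.1]{PR} is
\[W_q=\sum_{i\le j}w_{ij}+\sum_{(i_1,\dots,i_n)}\frac{q}{w_{i_11}w_{i_22}\cdots w_{i_nn}}.\]
The second sum runs over the sequences with $i_1=1$ and $i_{j+1}-i_j\in\{0,1\}$. These are the column lengths of the right-justified strict partitions which index the sum in \cite[\S3.2]{wang}. Tropicalizing gives one inequality for each term.

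\begin{defn}
The \emph{superpotential polytope} $\Gamma\subset\mR^N$ is the set of points $(A_{ij})$ with all $A_{ij}\ge0$ and with $A_{i_11}+\dots+A_{i_nn}\le1$ for each sequence as above.
\end{defn}

\subsection{Poset polytope combinatorics}
Let $\cP_n$ be the set of intervals $[a,b]$ with $1\le a\le b\le n$, ordered by inclusion. We index the coordinates $A_{ij}$ by $\cP_n$ through the bijection
\[(i,j)\longmapsto[\,j-i+1,\ n+1-i\,].\]
It sends $(1,1)$ to $[1,n]$. Passing from $(i,j)$ to $(i,j+1)$ or to $(i+1,j+1)$ deletes the left or the right endpoint of the interval. So the sequences above become the maximal chains of $\cP_n$, and for $r\ge0$,
\[r\Gamma=\Bigl\{m\in\mR_{\ge0}^{\cP_n}\ \Bigm|\ \sum_{I\in C}m_I\le r\text{ for every chain }C\subset\cP_n\Bigr\}.\]

Write $\chi_S$ for the indicator vector of $S\subset\cP_n$. The following property of chain polytopes is well known, and the argument is that of Mirsky \cite{mirsky}.

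\begin{lem}\label{peel}
For an integer $r\ge0$, every $m\in r\Gamma\cap\mZ^N$ is a sum of $r$ indicator vectors of (possibly empty) antichains.
\end{lem}

\begin{proof}
If $r=0$ then $m=0$. Otherwise let $S$ be the antichain of maximal elements of the support of $m$, so that $m-\chi_S\ge0$. Every nonempty chain in the support extends to a chain meeting $S$, on which $m-\chi_S$ has sum at most $r-1$. Hence $m-\chi_S\in(r-1)\Gamma$, and we conclude by induction.
\end{proof}

Define a linear map $M:\mR^{\cP_n}\to\mR^N$ by
\[Mm=\sum_{a\le b}m_{[a,b]}\val(z_{ab}).\]
We prove Wang's theorem in the following form.

\begin{thm}\label{main}
The map $M$ is unimodular and does not depend on the order of the network coordinates. For every $r\ge1$,
\[\val(L_r\setminus\{0\})=M(r\Gamma\cap\mZ^N),\]
and each element of this set is the valuation of a product of $r$ Pl\"ucker coordinates; that is, the Pl\"ucker coordinates form a Khovanskii basis. Consequently
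\[\NO=M(\Gamma)=\conv\bigl\{\val(p_J)\bigm| J\in\tbinom{[2n]}{n}\bigr\}.\]
\end{thm}

\section{$\NO\cong\Gamma$}

We first extract from the network the two facts about $Z$ that we need. The graph plays no role after that.

\subsection{Unimodularity}

\begin{lem}\label{key}
The vectors $\val(z_{ab})$, $a\le b$, form a basis of $\mZ^N$ which is independent of the order of the network coordinates. Moreover, for $a,b,c,d\in[n]$,
\begin{equation}\label{swap}
\val(z_{ab}z_{cd})<\val(z_{ad}z_{cb})\qquad\text{whenever $a<c$ and $b<d$.}
\end{equation}
\end{lem}

\begin{proof}
Let $y_{ab}$ be the weight of the path from $n+1-a$ to $n+b$ which goes up to $(a,b)$ and then right. Any other path with these endpoints runs weakly below and to the right of this one, so it has a strictly larger set of faces on its left. By \eqref{paths}, $\val(z_{ab})=\val(y_{ab})$ for every order of the coordinates.

Define the unused weight $x_{nn}$ to be the Laurent monomial for which the product of the weights of all $n^2+1$ faces is $1$. The faces on the right of our path are the $F_{kl}$ with $k\ge a$ and $l\ge b$, so
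\[y_{ab}=\prod_{k\ge a,\ l\ge b}x_{kl}^{-1}.\]
Accordingly, put $y_{ab}=1$ if $a$ or $b$ equals $n+1$. For $a<c$ and $b<d$ in $[n+1]$, inclusion-exclusion gives
\begin{equation}\label{box}
\frac{y_{ad}\,y_{cb}}{y_{ab}\,y_{cd}}=\prod_{a\le k<c,\ \ b\le l<d}x_{kl}.
\end{equation}
If $c,d\le n$, the right side is a nonempty product of network coordinates. Its valuation is positive, which proves \eqref{swap}. If $(c,d)=(a+1,b+1)$, the right side is $x_{ab}$. As also $x_0=y_{11}$, every network coordinate is a Laurent monomial in the $y_{ab}=y_{ba}$. So the $N$ vectors $\val(y_{ab})$, $1\le a\le b\le n$, generate $\mZ^N$, and therefore form a basis.
\end{proof}

Thus $M$ is unimodular. The monomial $z^m=\prod_{a\le b}z_{ab}^{m_{[a,b]}}$ has valuation $Mm$, so distinct monomials in the entries of $Z$ have distinct valuations. A nonzero polynomial $f$ in these entries therefore has a unique monomial $z^m$ of least valuation, its \emph{initial monomial}, and $\val(f)=Mm$.

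\begin{ex}
Let $n=3$. The path in Figure \ref{grid} has weight $y_{22}=x_0x_{11}x_{12}^2x_{13}^2$. With rows indexed by $x_{23},x_{13},x_{22},x_{12},x_{11},x_0$ and columns by $z_{13},z_{23},z_{33},z_{12},z_{22},z_{11}$, we recover the matrix $M_3$ of \cite[\S4]{wang}:
\[M=\begin{pmatrix}
1&1&2&0&0&0\\
1&2&2&1&2&0\\
1&1&1&0&0&0\\
2&2&2&1&2&0\\
1&1&1&1&1&0\\
1&1&1&1&1&1
\end{pmatrix}.\]
\end{ex}

\subsection{Surjectivity}
We now show that $M$ maps $\Gamma$ onto $\NO$. The exchange in \eqref{swap} is used once in each direction: lowering the valuation leads to antichains, and raising it leads to chains.

\begin{lem}\label{antichain}
The minor of $Z$ with rows $a_1<\dots<a_k$ and columns $b_1<\dots<b_k$ has initial monomial $z_{a_1b_1}\cdots z_{a_kb_k}$. In particular, for every antichain $S\subset\cP_n$, the vector $M\chi_S$ is the valuation of a Pl\"ucker coordinate.
\end{lem}

\begin{proof}
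Expand the minor as a sum over permutations. By \eqref{swap}, exchanging an inverted pair strictly lowers the valuation of a term. Hence the diagonal term has smaller valuation than every other term. For the second claim, intervals $[a_i,b_i]$ of which none contains another can be listed so that both the $a_i$ and the $b_i$ strictly increase.
\end{proof}

The \emph{content} of a monomial $z_{a_1b_1}\cdots z_{a_kb_k}$ is the multiset $\{a_1,b_1,\dots,a_k,b_k\}$.

\begin{lem}\label{chain}
Let $g=z^m$, where the support of $m$ is a chain of $\cP_n$. Then every other monomial with the same content has smaller valuation than $g$.
\end{lem}

\begin{proof}
Let $g'$ be the monomial of largest valuation with this content. We show $g'=g$ by induction on the degree, the case $g=1$ being clear. Let $[a,d]$ be the largest interval in the chain, so that $a$ and $d$ are the least and greatest elements of the content. Suppose $z_{ad}$ does not divide $g'$. Then $a<d$, and $g'$ is divisible by $z_{ab}z_{cd}$ for some $b<d$ and $c>a$. Replacing this factor by $z_{ad}z_{cb}$ preserves the content and, by \eqref{swap}, raises the valuation, a contradiction. So $z_{ad}$ divides both $g$ and $g'$. Since $g'/z_{ad}$ again has the largest valuation for its content, induction gives $g'/z_{ad}=g/z_{ad}$.
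\end{proof}

\begin{prop}\label{upper}
If $f\in L_r\setminus\{0\}$ has initial monomial $z^m$, then $m\in r\Gamma$.
\end{prop}

\begin{proof}
Let $u=(u_1,\dots,u_n)^T$ be new variables, and substitute $z_{ab}+u_au_b$ for $z_{ab}$. A determinant is multilinear and alternating in its rows, and the rows of $uu^T$ are proportional. Hence every minor of $Z+uu^T$ has degree at most $2$ in $u$. By \eqref{sections}, $f(Z+uu^T)$ has degree at most $2r$ in $u$.

Fix a chain $C\subset\cP_n$. Write $z^m=gh$, where $g$ collects the variables indexed by $C$ and $h$ collects the others. We claim that the monomial $g(uu^T)\,h(Z)$ occurs in $f(Z+uu^T)$. A monomial of $f$ can contribute to it only if it has the form $g'h$, where $g'$ has the same content as $g$. If $g'\neq g$, then $\val(g'h)<\val(gh)$ by Lemma \ref{chain}, so $g'h$ does not occur in $f$. The only contribution therefore comes from $gh$. It equals the coefficient of $gh$ in $f$, because $g$ and $h$ share no variables, and so it is nonzero.

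Comparing degrees in $u$ gives $2\deg g\le 2r$, that is, $\sum_{I\in C}m_I\le r$.
\end{proof}

\begin{ex}
Let $n=3$ and $f\in L_1$. Suppose $f$ contains $z_{13}z_{22}$, which is supported on the chain $[2,2]\subset[1,3]$. The substitution produces $u_1u_2^2u_3$, which has degree $4$ and must cancel. So $f$ also contains $z_{12}z_{23}$. This monomial has smaller valuation, since $y_{13}y_{22}=x_{12}\,y_{12}y_{23}$. Thus $z_{13}z_{22}$ is not the initial monomial of $f$.
\end{ex}

\begin{proof}[Proof of Theorem \ref{main}]
The claims about $M$ are in Lemma \ref{key}. Let $V_r$ be the set of valuations of products of $r$ Pl\"ucker coordinates. Then
\[M(r\Gamma\cap\mZ^N)\ \subseteq\ V_r\ \subseteq\ \val(L_r\setminus\{0\})\ \subseteq\ M(r\Gamma\cap\mZ^N).\]
The first inclusion holds by Lemmas \ref{peel} and \ref{antichain}, the second by \eqref{sections}, and the third by Proposition \ref{upper}. So the three sets are equal.

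Dividing by $r$ and taking the union over $r$ gives $M(\Gamma\cap\mQ^N)$. The polytope $\Gamma$ has rational vertices, so the closed convex hull of this set is $M(\Gamma)$. Hence $\NO=M(\Gamma)$. Finally, $\frac1rV_r\subseteq\conv(V_1)$ for all $r$, so $\NO=\conv(V_1)$.
\end{proof}

\begin{rmk}
Lemma \ref{antichain} also contains the correspondence in \cite[\S4.2]{wang} between hook decompositions and vertices of $\Gamma$. Let $p_\lambda$, for a Young diagram $\lambda\subset n\times n$, be the Pl\"ucker coordinate given by the minor in that lemma. The complement of $\lambda$ decomposes into $k$ hooks, the $i$th having $a_i$ rows and $b_i$ columns. The intervals $[\min(a_i,b_i),\max(a_i,b_i)]$ form an antichain $S$, since both endpoints strictly increase with $i$, and the lemma gives $\val(p_\lambda)=M\chi_S$.
\end{rmk}

\section{Future Work}

Like the theorem of \cite{wang}, Theorem \ref{main} concerns a single seed. That seed enters the proof only through Lemma \ref{key}, so the description of the sets $\val(L_r\setminus\{0\})$ holds for any valuation on $\mC(\mX)$ over $\mC$ under which the entries of $Z$ give a basis of the value group and satisfy \eqref{swap}. We have not considered mutations. It would be interesting to know whether the degree bound for $f(Z+uu^T)$ gives the facet inequalities for other seeds as directly.

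\end{document}
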